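\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\mf{\mathfrak}
\newcommand\mc{\mathcal}
\newcommand\mb{\mathbb}
\newcommand\mbf{\mathbf}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\IndCoh}{IndCoh}

\title[Categorical Actions for Real and Imaginary Roots]{Categorical Actions on Nakajima Quiver Varieties for Real and Imaginary Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

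\begin{document}

\begin{abstract}
Let $Q$ be any quiver, with loops allowed. For every dimension vector $\alpha$ and slope $\mbf m$ we consider a category $\mb T_{\mbf m}(\alpha)$, which for generic $\mbf m$ is the reduced quasi-BPS category of the preprojective algebra. Its objects define Hecke functors between derived categories of Nakajima quiver varieties. We prove that these functors and their adjoints satisfy the commutation relations of a quantum Borcherds algebra as direct sum decompositions. This extends the decomposition of Cautis--Kamnitzer--Licata from vertices without loops to all real and imaginary roots. We realize the two compositions on open parts of one quadruple moduli stack, and split the resulting triangles by inverting an operator of degree two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main theorem}
Fix a quiver $Q$ with vertex set $I$ and a framing vector $w\in\mb Z_{\ge0}^I$. Write $\mf M(v)$ for the Nakajima quiver variety with dimension vector $v$. Our starting point is the following.
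\begin{enumerate}
\item When $Q$ has no loops, Nakajima \cite{Na98,Na01} used Hecke correspondences of colength one to make a Kac--Moody algebra act on the homology of the varieties $\mf M(v)$, and its quantum loop algebra act on their $K$-theory.
\item For the same quivers, Cautis--Kamnitzer--Licata \cite{CKL1,CKL2} lifted the Kac--Moody action to derived categories. The relation $[e,f]=h$ becomes a direct sum decomposition of functors.
\item For arbitrary $Q$, Zhao \cite{Zh1} showed that the two compositions of Hecke correspondences of colength one have a common derived blow-up. His aim was a weak categorification, in which commutators are described by exact triangles.
\end{enumerate}

The Lie algebra that Maulik--Okounkov \cite{MO} attach to these varieties is usually much larger than a Kac--Moody algebra. It has imaginary simple roots. They occur at vertices with loops, and also in higher dimension vectors, even when $Q$ has no loops. We show that the decomposition in (2) holds for every quiver and in every dimension vector.

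Let $\langle\ ,\ \rangle$ be the Euler form of $Q$ and $(\ ,\ )$ its symmetrization. We work equivariantly for a torus which scales the moment map by a character $\hbar$, and put $\{i\}=\hbar^i[-2i]$. Fix a slope $\mbf m\in\mb R^I$. For $\alpha\ne0$ we define a \emph{root category} $\mb T_{\mbf m}(\alpha)$ (Definition \ref{def:root}). Each of its objects $a$ gives Fourier--Mukai kernels
$$E_a:\mf M(v)\rightsquigarrow\mf M(v+\alpha),\qquad F_a:\mf M(v+\alpha)\rightsquigarrow\mf M(v).$$
If $a$ is supported on nilpotent modules, these preserve bounded coherent complexes, and $F_a$ is right adjoint to $E_a$ and left adjoint to it up to a twist (Lemma \ref{lem:adj}).

\begin{theorem}\label{thm:main}
Let $a\in\mb T_{\mbf m}(\alpha)$ and $b\in\mb T_{\mbf m}(\beta)$, and put $\lambda=w\cdot\alpha-(v,\alpha)$. There are the following isomorphisms of kernels with source $\mf M(v)$, natural in $a$ and $b$.
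\begin{enumerate}
\item If $\alpha\neq\beta$, then $F_bE_a\cong \hbar^{-\langle\alpha,\beta\rangle}E_aF_b[(\alpha,\beta)]$.
\item If $\alpha=\beta$ and $\lambda\ge0$, then
$$F_bE_a\cong E_aF_b\{-\langle\alpha,\alpha\rangle\}\oplus\bigoplus_{i=0}^{\lambda-1}\RHom(b,a)\otimes\mbf 1\{i\}.$$
\item If $\alpha=\beta$ and $\lambda\le0$, then
$$E_aF_b\{-\langle\alpha,\alpha\rangle\}\cong F_bE_a\oplus\bigoplus_{i=\lambda}^{-1}\RHom(b,a)\otimes\mbf 1\{i\}.$$
\end{enumerate}
Here $\mbf 1$ is the identity kernel, and $\RHom(b,a)$ is taken in $\mb T_{\mbf m}(\alpha)$.
\end{theorem}

In $K$-theory, (2) and (3) both read
$$f_be_a-\hbar^{-\langle\alpha,\alpha\rangle}e_af_b=\chi(b,a)\,\frac{1-\hbar^{\lambda}}{1-\hbar}.$$
Up to rescaling the generators, this is the Chevalley relation of a quantum Borcherds algebra. The multiplicity space of the simple root $\alpha$ has been replaced by a category.

\subsection{The root categories}
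The category $\mb T_{\mbf m}(\alpha)$ consists of complexes on the reduced derived stack of $\alpha$-dimensional preprojective modules. It is cut out by the inequalities that define the quasi-BPS categories of P\u adurariu--Toda \cite{PT}, taken strictly. Such inequalities go back to \v Spenko--Van den Bergh \cite{SVdB} and Halpern-Leistner--Sam \cite{HLS}.

Call $\mbf m$ \emph{generic for $\alpha$} if $\mbf m\cdot\alpha\in\mb Z$ and $\mbf m\cdot\tau\notin\mb Z$ for $0<\tau<\alpha$. Every $\alpha$ has such slopes, for instance $\mbf m=(1,\dots,1)/|\alpha|$. For these, strictness makes no difference, and $\mb T_{\mbf m}(\alpha)$ is the whole reduced quasi-BPS category.
\begin{itemize}
\item If $\alpha$ is a vertex with $g$ loops, this category is $D^b(\mb C^{2g})$.
\item If $\alpha$ is indivisible, it is the derived category of a smooth unframed quiver variety \cite{HLS}.
\item In general it was designed to categorify BPS cohomology, which is the $\alpha$-root space of the Maulik--Okounkov Lie algebra \cite{BD,SV}.
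\end{itemize}
These identifications are not used in the proofs.

\subsection{Ext groups on quiver varieties}
Theorem \ref{thm:main} computes all Ext groups between objects created from the point $\mf M(0)$. Put $p(G',G)=\sum_k\dim\Ext^k(G',G)\,s^k$, forgetting the torus action.

\begin{corollary}\label{cor:ext}
Let $a_i\in\mb T_{\mbf m}(\alpha_i)$ and $b_i\in\mb T_{\mbf m}(\beta_i)$, $1\le i\le n$, be supported on nilpotent modules, with $\sum\alpha_i=\sum\beta_i$. Then $p(E_{b_n}\cdots E_{b_1}\mc O,\,E_{a_n}\cdots E_{a_1}\mc O)$ equals
$$\sum_{\substack{\sigma\in S_n\\ \beta_{\sigma(i)}=\alpha_i\ \forall i}}\ \prod_{\substack{i<j\\ \sigma(i)>\sigma(j)}}s^{-(\alpha_i,\alpha_j)}\ \prod_{i=1}^n p(b_{\sigma(i)},a_i)\,\frac{1-s^{2\lambda_i(\sigma)}}{1-s^2},$$
where $\lambda_i(\sigma)=w\cdot\alpha_i-\sum_{j<i,\ \sigma(j)<\sigma(i)}(\alpha_j,\alpha_i)$.
\end{corollary}

For vertices without loops, this is the graded dimension formula of Hu--Shi \cite{HS} for cyclotomic quiver Hecke algebras.

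\subsection{The quadruple moduli stack}
The kernels $F_bE_a$ and $E_aF_b$ come from two fibre products $Z^+$ and $Z^-$ of Hecke correspondences. In colength one, these are the triple moduli spaces of \cite{Zh1}, up to trivial obstructions. Instead of dominating both by a blow-up, we embed both as open substacks of one stack $\mc W$.

The complements of $Z^\pm$ are stratified. For objects of root categories, a weight computation shows that at most one stratum on each side contributes. When $\alpha=\beta$, we obtain a kernel $\mc K$ with two triangles
$$u^\lambda V[u]\to\mc K\to F_bE_a,\qquad V[u]\to\mc K\to E_aF_b\{-\langle\alpha,\alpha\rangle\}.$$
Here $V=\RHom(b,a)\otimes\mbf1$, and $u$ is the operator of degree two coming from the trivial obstruction. It is nilpotent on $E_a$. So $\mc K[u^{-1}]$ is identified with $V[u^{\pm1}]$ in two ways. We show that the two identifications differ by a constant plus nilpotent terms. This splits both triangles and proves the theorem.

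\subsection{Relation with earlier work}
The form of Theorem \ref{thm:main} comes from Chuang--Rouquier \cite{CR}. For vertices without loops it is due to \cite{CKL1,CKL2}; see also Cautis \cite{Ca}, and Addington--Takahashi \cite{AT} for sheaves on K3 surfaces. On symmetric products of a surface, which correspond to the Jordan quiver with $w=1$, Krug \cite{Kr1,Kr2} constructed Heisenberg functors and $\mb P$-functor lifts of Nakajima's operators.

Commutator triangles in colength one were studied by Negu\c t \cite{Ne} and Zhao \cite{Zh0,Zh2}. The stacks of Hecke modifications that we use appear in the categorical Hall algebras of Porta--Sala \cite{PS} and Diaconescu--Porta--Sala \cite{DPS}. Jiang--Zong \cite{JZ} treat related flag correspondences between derived Grassmannians.

Our weight argument follows Teleman \cite{Te} and Halpern-Leistner \cite{HL}. The final step, which compares two free modules over a polynomial ring, is modelled on an algebraic argument of Kang--Kashiwara \cite{KK}.

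We do not prove categorical Serre relations, nor do we present the algebra of natural transformations. When $\mbf m$ is not generic for $\alpha$, the category $\mb T_{\mbf m}(\alpha)$ can be smaller than the quasi-BPS category, and we claim no splitting for the latter.

\subsection{Organization}
Section \ref{sec2} defines the Hecke functors, and Section \ref{sec3} defines the root categories and bounds their weights. Section \ref{sec4} studies $\mc W$. The two triangles are constructed in Section \ref{sec5} and split in Section \ref{sec6}.

\subsection{Notations}
\subsubsection{Quivers}
We work over $\mb C$. Summing over the arrows of $Q$, put
$$e(\alpha,\beta)=\sum_{h:i\to j}\alpha_i\beta_j,\qquad \langle\alpha,\beta\rangle=\alpha\cdot\beta-e(\alpha,\beta),\qquad (\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle .$$
We write $|\alpha|=\sum_i\alpha_i$. Let $Q_w$ be obtained from $Q$ by adding a vertex $\infty$ and $w_i$ arrows $\infty\to i$. We use the same symbols for its forms, and put $\hat v=(v,1)$. Thus $\lambda=-(\hat v,\alpha)$ in Theorem \ref{thm:main}.

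A torus $T$, possibly trivial, scales each arrow $h$ of the double of $Q_w$ by a character $\chi_h$, with $\chi_h\chi_{\bar h}=\hbar$. All sheaves are $T$-equivariant, and $\RHom$ is a complex of $T$-modules.

\subsubsection{Ind-coherent sheaves}
All stacks and fibre products are derived. Our stacks are quasi-compact, almost of finite type, and have affine stabilizers. We use the following facts.
\begin{enumerate}
\item[(F1)] The functors $f^!$ and $f_*$ on $\IndCoh$ preserve colimits and satisfy base change and the projection formula. Serre duality $\mb D$ on coherent complexes commutes with proper push-forward, and $\RHom(c',c)=\Gamma(\mb Dc'\otimes^!c)$. If $f$ is quasi-smooth, then $f^!=f^*\otimes\omega_f$ preserves coherence and $\mb Df^!=f^*\mb D$. See \cite{DG} and \cite[Vol.~I]{GR}.
\item[(F2)] Let $i:S\to X$ be a closed immersion with perfect normal complex $\mc N=T_{S/X}[1]$. The local cohomology $\Gamma_SG$ has a natural exhaustive increasing filtration with graded pieces $i_*(\Sym^n\mc N\otimes i^!G)$, $n\ge0$. See \cite[Vol.~II, Ch.~9, \S5]{GR}.
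\end{enumerate}
A kernel $K$ on a product $X\times Y$ of smooth varieties acts by $G\mapsto p_{Y*}(p_X^!G\otimes^!K)$. The identity kernel is the push-forward $\mbf 1$ of $\omega_X$ along the diagonal. For a perfect complex $C$, put $\omega(C)=\det(C)^{-1}[\operatorname{rk}C]$.

\section{Preprojective Modules and Hecke Functors}\label{sec2}

\subsection{Modules}
Let $\Pi$ be the dg algebra obtained from the path algebra of the double of $Q_w$ by adjoining, at each $i\in I$, a loop of degree $-1$ whose differential is the preprojective relation at $i$. A \emph{module} over a base is a dg $\Pi$-module whose components at the vertices are vector bundles. It is \emph{unframed} if its component at $\infty$ is $0$, and \emph{framed} if that component is $\mc O$. Maps of framed modules are the identity at $\infty$.

Let $R$ be the space of $\alpha$-dimensional representations of the double of $Q$, let $G=\prod_i GL_{\alpha_i}$, and let $\mu:R\to\mf g$ be the moment map. Unframed modules of dimension $\alpha$ form the derived stack
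$$\mc M_\alpha=[\mu^{-1}(0)/G],\qquad j:\mc M_\alpha\hookrightarrow[R/G].$$
A framed module is \emph{stable} if at every geometric point it has no nonzero unframed submodule. In particular, a map from a stable framed module to a framed module is injective. Stable framed modules of dimension $v$ form the smooth symplectic variety $\mf M(v)$. Its dualizing complex is $\mc O\{-d(v)\}$, where $d(v)=v\cdot w-\langle v,v\rangle$ is half its dimension.

If $X$ or $Y$ is unframed, then $\RHom(X,Y)$ is the complex
\begin{equation}\label{eq:ext}
\bigoplus_{i\in I}\Hom(X_i,Y_i)\to\bigoplus_{h:i\to k}\chi_h\Hom(X_i,Y_k)\to\hbar\bigoplus_{i\in I}\Hom(X_i,Y_i),
\end{equation}
where $h$ runs over the double of $Q_w$. It is dual to $\RHom(Y,X)$ up to twist and shift by two \cite[\S\S2--3]{Zh1}. Hence, if $B$ is stable and $t$ is unframed, both $\RHom(B,t)$ and $\RHom(t,B)[1]$ are two-term complexes of vector bundles in degrees $0,1$.

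We use two standard facts of deformation theory. Extensions of $Y$ by $X$ form the total space of $\RHom(Y,X)[1]$. The stack of fibre sequences $X'\to X\to X''$ has relative tangent complex $\RHom(X',X'')$ over the stack of objects $X$.

Let $\ell(X,Y)$ be the determinant of the two-term complex formed from the first term of \eqref{eq:ext} and the arrows of $Q_w$ alone. It is multiplicative on short exact sequences in each variable. The rest of \eqref{eq:ext} is dual to the complex defining $\ell(Y,X)$, twisted by $\hbar$. Therefore
\begin{equation}\label{eq:det}
\omega(\RHom(X,Y))=\ell(X,Y)^{-1}\,\ell(Y,X)\,\hbar^{-\langle Y,X\rangle}[(X,Y)],
\end{equation}
where the forms are evaluated on dimension vectors.

\subsection{The trivial obstruction}
The trace of $\mu$ vanishes identically. Thus
$$\mc M_\alpha=\mc M_\alpha^{\rm red}\times\operatorname{Spec}\mb C[\epsilon],\qquad\deg\epsilon=-1,$$
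where $\mc M_\alpha^{\rm red}$ is defined by the traceless part of $\mu$. For $a\in D^b(\mc M_\alpha^{\rm red})$, put $\bar a=a\boxtimes\mb C$ and $a^\vee=\mb D\bar a$. We have $\RHom_{\mb C[\epsilon]}(\mb C,\mb C)=\mb C[u]=\bigoplus_{i\ge0}\mb C\{i\}$. This gives a natural map $u:\bar a\{1\}\to\bar a$, and
\begin{equation}\label{eq:u}
\RHom(\bar b,\bar a)=\RHom(b,a)\otimes\mb C[u].
\end{equation}

\subsection{Hecke functors}
Let $\mf P$ be the stack of short exact sequences $B\to B^+\to x$ with $B\in\mf M(v)$, $B^+\in\mf M(v+\alpha)$ and $x\in\mc M_\alpha$. The map $h:\mf P\to\mf M(v)\times\mf M(v+\alpha)$ is a closed immersion \cite[\S4.1]{Zh1}. The stack $\mf P$ is open in the total space of $\RHom(x,B)[1]$ over $\mf M(v)\times\mc M_\alpha$. So $\pi:\mf P\to\mc M_\alpha$ is quasi-smooth, with
\begin{equation}\label{eq:omegapi}
\omega_\pi=\omega_{\mf M(v)}\otimes\omega(\RHom(x,B))^{-1}.
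\end{equation}

\begin{definition}
For $a\in D^b(\mc M_\alpha^{\rm red})$, define the bounded coherent kernels
$$E_a=h_*\big(\pi^!\bar a\otimes\ell(x,B)^{-1}\big),\qquad F_a=\mb D(E_a)\otimes\omega_{\mf M(v)},$$
the second being read from $\mf M(v+\alpha)$ to $\mf M(v)$.
\end{definition}

\begin{lemma}\label{lem:adj}
We have
\begin{equation}\label{eq:F}
F_a=h_*\big(\pi^!a^\vee\otimes\ell(B,x)\big)\otimes\hbar^{-\langle\hat v,\alpha\rangle}[(\hat v,\alpha)].
\end{equation}
If $a$ is supported on nilpotent modules, then $E_a$ and $F_a$ preserve $D^b$. The right adjoint of $E_a$ is then $F_a$, and its left adjoint is $F_a\{\langle\alpha,\alpha\rangle-\lambda\}$.
\end{lemma}

\begin{proof}
By (F1), $\mb D\pi^!\bar a=\pi^!a^\vee\otimes\omega_\pi^{-1}$. Now \eqref{eq:F} follows from \eqref{eq:omegapi} and \eqref{eq:det}.

If $x$ is nilpotent, every cycle of the doubled quiver has the same trace on $B$ and on $B^+$. Both quiver varieties are projective over the spectra of their rings of traces. So the support of $E_a$ is proper over both. By Grothendieck duality, the right and left adjoints have kernels $\mb D(E_a)\otimes\omega_{\mf M(v)}$ and $\mb D(E_a)\otimes\omega_{\mf M(v+\alpha)}$. Finally, $d(v+\alpha)-d(v)=\lambda-\langle\alpha,\alpha\rangle$.
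\end{proof}

\section{Root Categories and Their Weights}\label{sec3}

Let $0<\tau\le\alpha$ and $\tau'=\alpha-\tau$. Choose a splitting $\mb C^\alpha=\mb C^\tau\oplus\mb C^{\tau'}$. The \emph{$\tau$-weights} of a representation of $G$ are the weights of the cocharacter which scales $\mb C^\tau$ and fixes $\mb C^{\tau'}$.

\begin{definition}\label{def:root}
The root category $\mb T_{\mbf m}(\alpha)\subset D^b(\mc M_\alpha^{\rm red})$ is the full subcategory of objects $a$ such that $j_*\bar a$ lies in the thick subcategory generated by the bundles $\mc O_R\otimes\Gamma$, where the representation $\Gamma$ satisfies two conditions:
\begin{enumerate}
\item all its $\alpha$-weights equal $\mbf m\cdot\alpha$;
\item for $0<\tau<\alpha$, all its $\tau$-weights $k$ satisfy
$$-e(\tau,\tau')<k-\mbf m\cdot\tau<e(\tau',\tau).$$
\end{enumerate}
\end{definition}

Let $\mc M_{\tau,\tau'}$ be the stack of short exact sequences of unframed modules with submodule of dimension $\tau$ and quotient of dimension $\tau'$. It has maps
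$$\mc M_\tau\times\mc M_{\tau'}\xleftarrow{\ q\ }\mc M_{\tau,\tau'}\xrightarrow{\ p\ }\mc M_\alpha,$$
and we put $\Delta_{\tau,\tau'}=q_*p^!$. A sheaf on a product with $\mc M_\tau$ is the direct sum of its weight components for the scalar automorphisms of the $\tau$-dimensional module. We call these weights its \emph{weights along $\mc M_\tau$}.

\begin{lemma}\label{lem:delta}
Let $0<\tau<\alpha$ and $c\in D^b(\mc M_\alpha)$. Suppose that $j_*c$ is generated by bundles $\mc O_R\otimes\Gamma$ whose $\tau$-weights are all less than $U$. Then the weights of $\Delta_{\tau,\tau'}c$ along $\mc M_\tau$ are less than
$$U+\tau\cdot\tau'-e(\tau,\tau')-e(\tau',\tau).$$
\end{lemma}

\begin{proof}
Let $R^+\subset R$ and $G^+\subset G$ be the parts preserving $\mb C^\tau$, and let $R^0$ and $G^0$ be the parts preserving the splitting. We have maps of smooth stacks
$$[R^0/G^0]\xleftarrow{\ \bar q\ }[R^+/G^+]\xrightarrow{\ \bar p\ }[R/G].$$
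All complexes below are bounded below. So weights can be read after push-forward to $[R^0/G^0]$.

Factor $p$ as $\mc M_{\tau,\tau'}\xrightarrow{p_1}\mc M'\xrightarrow{p_2}\mc M_\alpha$, where $p_2$ is the base change of $\bar p$. The stacks $\mc M_{\tau,\tau'}$ and $\mc M'$ are the zero loci of $\mu|_{R^+}$, regarded as a section of $\mf g^+$ and of $\mf g$ respectively. Thus $\mc O_{\mc M_{\tau,\tau'}}$ is obtained from the Koszul algebra $\mc O_{\mc M'}$ by killing the cycles $(\mf g/\mf g^+)^\vee$ in degree $-1$. Consequently
$$p_{1*}p^!c=\mc Hom(\mc O_{\mc M_{\tau,\tau'}},p_2^!c)$$
is the limit of a tower with layers $\Sym^n(\mf g/\mf g^+)\otimes p_2^!c\,[-2n]$. In each cohomological degree the tower is eventually constant. By base change, it suffices to bound the weights of
$$\bar q_*\big(\Sym^n(\mf g/\mf g^+)\otimes\bar p^!(\mc O_R\otimes\Gamma)\big).$$

Up to shift, $\bar p^!$ is $\bar p^*$ twisted by $\det(R/R^+)\otimes\det(\mf g/\mf g^+)^{-1}$. This line has weight $\tau\cdot\tau'-e(\tau,\tau')-e(\tau',\tau)$. The space $\mf g/\mf g^+$ has weight $-1$. The functor $\bar q_*$ is computed by tensoring with functions on $R^+$ and with the Chevalley--Eilenberg complex of the unipotent radical of $G^+$. Both have weights $\le0$. The bound follows.
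\end{proof}

\begin{corollary}\label{cor:weights}
Let $a\in\mb T_{\mbf m}(\alpha)$ and $0<\tau\le\alpha$. The weights along $\mc M_\tau$ satisfy the following bounds:
\begin{align*}
\Delta_{\tau,\tau'}\bar a:&\quad\le\mbf m\cdot\tau+\langle\tau,\tau'\rangle, &
\Delta_{\tau,\tau'}a^\vee:&\quad\le-\mbf m\cdot\tau+\langle\tau',\tau\rangle,\\
\Delta_{\tau',\tau}\bar a:&\quad\ge\mbf m\cdot\tau-\langle\tau',\tau\rangle, &
\Delta_{\tau',\tau}a^\vee:&\quad\ge-\mbf m\cdot\tau-\langle\tau,\tau'\rangle.
\end{align*}
They are strict if $\tau<\alpha$, and are equalities if $\tau=\alpha$.
\end{corollary}

\begin{proof}
The dualizing complex of $[R/G]$ is trivial up to shift and a character of $T$. So $j_*a^\vee=\mb Dj_*\bar a$ is generated by the duals of the bundles in Definition \ref{def:root}. The case $\tau=\alpha$ is then clear. For $\tau<\alpha$, the first row is Lemma \ref{lem:delta} with $U=\mbf m\cdot\tau+e(\tau',\tau)$ and $U=-\mbf m\cdot\tau+e(\tau,\tau')$. The second row follows from the first row for $\tau'$, because the weights along the two factors add up to $\pm\mbf m\cdot\alpha$.
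\end{proof}

\section{The Quadruple Moduli Stack}\label{sec4}

\subsection{The stack and its two open parts}
Fix $v,\alpha,\beta$ and put $v'=v+\alpha-\beta$.

\begin{definition}
Let $\mc W$ be the stack of pairs of short exact sequences with a common middle term,
$$B\to B^+\to x,\qquad B'\to B^+\to y,$$
where $B\in\mf M(v)$, $B'\in\mf M(v')$, $x\in\mc M_\alpha$ and $y\in\mc M_\beta$. The framed module $B^+$ need not be stable.
\end{definition}

We have maps $\rho:\mc W\to\mf M(v)\times\mf M(v')$ and $\varpi:\mc W\to\mc M_\alpha\times\mc M_\beta$. The fourth member of the quadruple is the complex
$$B^-=B\times_{B^+}B'=\fib(B\to y)=\fib(B'\to x).$$
At a geometric point, $H^0(B^-)\subset B$ is a stable framed module and $H^1(B^-)$ is unframed.

Let $Z^+=Z^+_{\alpha,\beta}\subset\mc W$ be the open locus where $B^+$ is stable. Let $Z^-=Z^-_{\alpha,\beta}$ be the open locus where $H^1(B^-)=0$. The square formed by $B^-,B,B',B^+$ is both a pull-back and a push-out. Therefore
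$$Z^+=\mf P\times_{\mf M(v+\alpha)}\mf P,\qquad Z^-=\mf P\times_{\mf M(v-\beta)}\mf P,$$
for the appropriate Hecke correspondences $\mf P$.

For $a\in D^b(\mc M_\alpha^{\rm red})$ and $b\in D^b(\mc M_\beta^{\rm red})$, put
$$L=\ell(x,B)^{-1}\ell(B',y)\,\hbar^{-\langle\hat v',\beta\rangle}[(\hat v',\beta)],\qquad \mc G=\varpi^!(\bar a\boxtimes b^\vee)\otimes L .$$

\begin{lemma}\label{lem:open}
The push-forward of $\mc G|_{Z^+}$ along $\rho$ is $F_bE_a$. The push-forward of $\mc G|_{Z^-}$ is $\hbar^{-\langle\alpha,\beta\rangle}E_aF_b[(\alpha,\beta)]$.
\end{lemma}

\begin{proof}
The first statement follows from base change and \eqref{eq:F}. On $Z^-$ we have short exact sequences $B^-\to B\to y$ and $B^-\to B'\to x$. The factors $\ell(x,y)^{\pm1}$ cancel, so
$$\ell(x,B)^{-1}\ell(B',y)=\ell(x,B^-)^{-1}\ell(B^-,y).$$
Since $v'=(v-\beta)+\alpha$, the second statement follows in the same way.
\end{proof}

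\subsection{The complements}
Let $0<\tau\le\alpha,\beta$. Define $S_\tau^\pm$ as the stack of points of $\mc W$ equipped with a fibre sequence
$$t\to B^+\to\bar B\quad\text{for }S^+_\tau,\qquad \bar B\to B^-\to t[-1]\quad\text{for }S^-_\tau,$$
where $t\in\mc M_\tau$ and $\bar B$ is a stable framed module. In both cases put
$$P=\RHom(\bar B,t),\qquad N=\RHom(t,\bar B)[1].$$

\begin{proposition}\label{prop:strata}
The maps $S^\pm_\tau\to\mc W$ are locally closed immersions which stratify $\mc W\setminus Z^\pm$. The union of the strata with $|\tau|\ge k$ is closed. The normal complex of $S_\tau^+$ is $N$, and that of $S_\tau^-$ is $P$.
\end{proposition}

\begin{proof}
At a geometric point of $\mc W$, let $t^+$ be the largest unframed submodule of $B^+$, and let $t^-=H^1(B^-)$. By stability of $B$ and $B'$, the module $t^+$ embeds in $x$ and in $y$. The module $t^-$ is a quotient of both. The locus $Z^\pm$ is defined by $t^\pm=0$.

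Let $\mc Q^+_\tau$ parametrize unframed submodules of $B^+$ of dimension $\tau$, and let $\mc Q^-_\tau$ parametrize quotients of $H^1(B^-)$ of dimension $\tau$. These are closed in Grassmann bundles over the classical truncation of $\mc W$, hence proper over it. So the total dimension of $t^\pm$ is upper semicontinuous.

Restrict to the open set where this total dimension is at most $|\tau|$. There $\mc Q_\tau^\pm$ is the truncation of $S_\tau^\pm$, and each geometric fibre is empty or the single point $t^\pm$. The relative tangent complex of $S_\tau^\pm$ is $N[-1]$, respectively $P[-1]$, so the map is unramified. A proper unramified map which is injective on geometric points is a closed immersion.
\end{proof}

For a perfect complex $C$, a \emph{$C$-torsor} means the stack of null-homotopies of a section of $C[1]$. Put
$$Y_\tau^\pm=Z^\pm_{\alpha-\tau,\beta-\tau}\times\mc M_\tau .$$
A point of $Y^\pm_\tau$ consists of $t$ and a diagram $B\to\bar B\leftarrow B'$, respectively $B\leftarrow\bar B\to B'$. Denote its two unframed quotients, of dimensions $\alpha-\tau$ and $\beta-\tau$, by $\bar x$ and $\bar y$. Let $\widetilde Y_\tau^\pm\to Y_\tau^\pm$ parametrize pairs of extensions
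\begin{align*}
&t\to x\to\bar x,\quad t\to y\to\bar y&&\text{for }\widetilde Y^+_\tau,\\
&\bar x\to x\to t,\quad \bar y\to y\to t&&\text{for }\widetilde Y^-_\tau .
\end{align*}

\begin{proposition}\label{prop:torsor}
The stack $S^+_\tau$ is a $P$-torsor over $\widetilde Y^+_\tau$, and $S^-_\tau$ is an $N$-torsor over $\widetilde Y^-_\tau$. These maps are compatible with $B,B',\bar B,t,x$ and $y$.
\end{proposition}

\begin{proof}
A point of $S^+_\tau$ gives injections $B\to\bar B\leftarrow B'$, hence a point of $Y_\tau^+$. The remaining data are a map $\bar B\to t[1]$, with fibre $B^+$, and null-homotopies of its restrictions to $B$ and to $B'$. Equivalently, they are maps $\bar x\to t[1]$ and $\bar y\to t[1]$, together with a homotopy between their pull-backs to $\bar B$. The two maps give a point of $\widetilde Y_\tau^+$, and the homotopies form a $P$-torsor.

A point of $S^-_\tau$ gives injections $B\leftarrow\bar B\to B'$. Let $D$ be their push-out. The remaining data are an extension $D\to B^+\to t$, that is, a map $t\to D[1]$. Use the fibre sequence $\bar B\to D\to\bar x\oplus\bar y$. The induced map $t\to(\bar x\oplus\bar y)[1]$ gives a point of $\widetilde Y_\tau^-$, and its lifts to $D[1]$ form an $N$-torsor.
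\end{proof}

\begin{lemma}\label{lem:torsor}
Let $C=[C^0\to C^1]$ be a complex of vector bundles in degrees $0,1$, and let $\psi$ be the projection of a $C$-torsor. Then $\psi_*\psi^!G$ has a natural exhaustive increasing filtration with graded pieces
$$\Sym^m(C^\vee)\otimes\omega(C)\otimes G,\qquad m\ge0 .$$
\end{lemma}

\begin{proof}
The induced section of $C^0[1]$ defines an affine bundle modelled on $C^0$. Inside it, the torsor is the zero locus of a section of $C^1$. So $\psi$ is affine and $\psi^!=\psi^*\otimes\omega(C)$.

Let $\mc O\to\widetilde C\to C^\vee$ be the fibre sequence classified by the section of $C[1]$. Then $\psi_*\mc O=\varinjlim_m\Sym^m\widetilde C$, with successive cones $\Sym^mC^\vee$. Now apply the projection formula.
\end{proof}

\section{Two Exact Triangles}\label{sec5}

From now on, $a\in\mb T_{\mbf m}(\alpha)$ and $b\in\mb T_{\mbf m}(\beta)$. Put $\mc K=\rho_*\mc G$, and let $H^\pm$ be the push-forward along $\rho$ of the local cohomology of $\mc G$ along $\mc W\setminus Z^\pm$. Lemma \ref{lem:open} gives exact triangles
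\begin{equation}\label{eq:tri}
H^+\to\mc K\to F_bE_a,\qquad H^-\to\mc K\to\hbar^{-\langle\alpha,\beta\rangle}E_aF_b[(\alpha,\beta)].
\end{equation}
They are natural in the objects $\bar a$ and $\bar b$. In particular, they are compatible with $u:\bar a\{1\}\to\bar a$.

\begin{proposition}\label{prop:H}
If $\alpha\ne\beta$, then $H^+=H^-=0$. If $\alpha=\beta$, then, naturally in $\bar a$ and $\bar b$,
$$H^+\cong\RHom(\bar b,\bar a)\otimes\mbf1\{\lambda\},\qquad H^-\cong\RHom(\bar b,\bar a)\otimes\mbf1 .$$
\end{proposition}

\begin{proof}
\emph{Step 1: the graded pieces.} We filter $H^\pm$ three times: by the strata $S_\tau^\pm$, then by (F2), then by Lemma \ref{lem:torsor} applied to the torsors of Proposition \ref{prop:torsor}.

The complexes $P$ and $N$ are pulled back from $Y_\tau^\pm$. So is $L$, by multiplicativity of $\ell$. The map $\widetilde Y_\tau^\pm\to Y^\pm_\tau$ is a base change of $q\times q$, and $\varpi$ factors through $p\times p$. Hence the graded pieces are push-forwards of the following objects on $Y_\tau^\pm$, for $m,n\ge0$:
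\begin{align}
&\Sym^nN\otimes\Sym^mP^\vee\otimes\omega(P)\otimes L\otimes\big(\Delta_{\tau,\alpha-\tau}\bar a\otimes^!\Delta_{\tau,\beta-\tau}b^\vee\big),\label{eq:plus}\\
&\Sym^nP\otimes\Sym^mN^\vee\otimes\omega(N)\otimes L\otimes\big(\Delta_{\alpha-\tau,\tau}\bar a\otimes^!\Delta_{\beta-\tau,\tau}b^\vee\big).\label{eq:minus}
\end{align}
Here the two $\Delta$-terms are $!$-pulled back to $Y_\tau^\pm$. The map to $\mf M(v)\times\mf M(v')$ factors through the projection which forgets $\mc M_\tau$. So only the component of weight $0$ along $\mc M_\tau$ survives.

\emph{Step 2: the weights.} Let $\gamma$ be the dimension vector of $\bar B$, including the vertex $\infty$. Along $\mc M_\tau$, the complexes $P$ and $N^\vee$ have weight $1$, while $P^\vee$ and $N$ have weight $-1$. Both $\omega(P)$ and $\omega(N)$ have weight $-(\gamma,\tau)$. The weight of $L$ is $\langle\tau,\hat v\rangle+\langle\hat v',\tau\rangle$.

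In \eqref{eq:plus} we have $\gamma=\hat v+(\alpha-\tau)=\hat v'+(\beta-\tau)$. By Corollary \ref{cor:weights}, the weights are at most
\begin{multline*}
-m-n-(\gamma,\tau)+\langle\tau,\hat v\rangle+\langle\hat v',\tau\rangle+\langle\tau,\alpha-\tau\rangle+\langle\beta-\tau,\tau\rangle\\
=-m-n-(\gamma,\tau)+\langle\tau,\gamma\rangle+\langle\gamma,\tau\rangle=-m-n .
\end{multline*}
In \eqref{eq:minus} we have $\gamma=\hat v-(\beta-\tau)=\hat v'-(\alpha-\tau)$. The weights are at least
$$m+n-(\gamma,\tau)+\langle\tau,\hat v\rangle+\langle\hat v',\tau\rangle-\langle\alpha-\tau,\tau\rangle-\langle\tau,\beta-\tau\rangle=m+n .$$
Both bounds are strict unless $\tau=\alpha=\beta$. So every piece vanishes, except the one with $\tau=\alpha=\beta$ and $m=n=0$.

\emph{Step 3: the surviving piece.} Here $Y^\pm_\tau=\mf M(v)\times\mc M_\alpha$, with $B=B'=\bar B$ and $x=y=t$. By \eqref{eq:det},
$$L=\omega(\RHom(t,B)),\qquad L\otimes\omega(N)=\mc O,\qquad L\otimes\omega(P)=\mc O\{\lambda\}.$$
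The last factor of \eqref{eq:plus} and of \eqref{eq:minus} is $\omega_{\mf M(v)}\boxtimes(\bar a\otimes^!\mb D\bar b)$. By (F1), its push-forward is $\mbf 1\otimes\RHom(\bar b,\bar a)$.
\end{proof}

Together with \eqref{eq:tri}, this proves Theorem \ref{thm:main}(1).

\begin{remark}
Suppose that $\alpha=\beta$ is a vertex, and that $a$ and $b$ have different central weights $r>r'$. The same computation gives $H^-=0$, and filters $H^+$ by the pieces \eqref{eq:plus} with $m+n=r-r'$. So there is a map $E_aF_b\{-\langle\alpha,\alpha\rangle\}\to F_bE_a$ whose cone is supported on the diagonal and is built from tautological complexes. The case $r<r'$ is symmetric. These are commutator triangles of the kind announced in \cite{Zh1}.
\end{remark}

\section{Splitting the Triangles}\label{sec6}

Let $\alpha=\beta$ and $V=\RHom(b,a)\otimes\mbf 1$. For $n\in\mb Z$, put
$$V_{\ge n}=\bigoplus_{i\ge n}V\{i\}\ \subset\ V_{\mb Z}=\bigoplus_{i\in\mb Z}V\{i\},$$
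where $u$ acts by shifting the summands. By Proposition \ref{prop:H} and \eqref{eq:u},
$$H^+=V_{\ge\lambda},\qquad H^-=V_{\ge0},$$
compatibly with $u$.

The kernel $E_a$ is a bounded coherent complex on a smooth variety, so $\Ext^k(E_a,E_a)=0$ for $k\gg0$. Hence $u$ is nilpotent on $F_bE_a$ and on $E_aF_b$. Write $X[u^{-1}]$ for the colimit of $X\to X\{-1\}\to X\{-2\}\to\cdots$. The triangles \eqref{eq:tri} then give isomorphisms
\begin{equation}\label{eq:c}
V_{\mb Z}=H^+[u^{-1}]\xrightarrow{\ \sim\ }\mc K[u^{-1}]\xleftarrow{\ \sim\ }H^-[u^{-1}]=V_{\mb Z}.
\end{equation}
Let $c$ be the resulting automorphism of $V_{\mb Z}$, read from left to right. It commutes with $u$ and is natural in $a$ and $b$.

\begin{lemma}\label{lem:toeplitz}
The composite $V_{\ge\lambda}\to V_{\mb Z}\xrightarrow{\,c\,}V_{\mb Z}\to V_{\ge\lambda}$ of the inclusion, $c$ and the projection is an isomorphism.
\end{lemma}

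\begin{proof}
We may forget the torus action and argue on cohomology sheaves. Replacing both objects by $a\oplus b$, we may assume $a=b$. Let $A=\Ext^*(a,a)$, a graded algebra which is bounded below. Up to an overall shift, the cohomology sheaves of $V_{\mb Z}$ form the graded sheaf
$$(A\otimes\mc O_{\mf M(v)})[u^{\pm1}]$$
on the diagonal.

By naturality in $a$ and in $b$, the map induced by $c$ commutes with left and right multiplication by $A$. It is also linear over $\mc O_{\mf M(v)}[u^{\pm1}]$. So it is multiplication by the section
$$z=c(1)=\sum_i z_iu^i .$$
This sum is finite, because $\mf M(v)$ is quasi-compact. The coefficient $z_i$ has degree $-2i$ and lies in the even part $\Lambda$ of the centre of $A\otimes\Gamma(\mf M(v),\mc O)$. In the same way, $c^{-1}$ is multiplication by some $z'=\sum z_i'u^i\in\Lambda[u^{\pm1}]$, and $zz'=1$.

Let $\mf p$ be a prime ideal of the commutative ring $\Lambda$. The units of a Laurent polynomial ring over a domain are monomials. So modulo $\mf p$ we have $z=z_iu^i$ and $z'=z'_{-i}u^{-i}$ for some $i$, with $z_i,z'_{-i}\notin\mf p$. If $i\ne0$, one of these two coefficients has negative degree. It is then nilpotent, since $A$ is bounded below, and this is a contradiction. Thus $i=0$ for every $\mf p$.

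It follows that $z_0$ is a unit, and that the finitely many $z_i$ with $i\neq0$ generate a nilpotent ideal $J\subset\Lambda$. On cohomology sheaves, the composite in the lemma is $\Lambda$-linear and agrees with multiplication by $z_0$ modulo $J$. Hence it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
For $n\in\mb Z$, define
$$r_n:\mc K\to\mc K[u^{-1}]\cong H^-[u^{-1}]=V_{\mb Z}\to V_{\ge n},$$
where the last map is the projection. The composite of $H^-\to\mc K$ with $r_0$ is the identity. By Lemma \ref{lem:toeplitz}, the composite of $H^+\to\mc K$ with $r_\lambda$ is an isomorphism. So $r_0$ and $r_\lambda$ have natural sections, and \eqref{eq:tri} gives
$$\fib(r_0)\cong E_aF_b\{-\langle\alpha,\alpha\rangle\},\qquad \fib(r_\lambda)\cong F_bE_a .$$

If $\lambda\ge0$, then $r_\lambda$ is $r_0$ followed by the projection $V_{\ge0}\to V_{\ge\lambda}$. Since $r_0$ has a section,
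$$\fib(r_\lambda)\cong\fib(r_0)\oplus\bigoplus_{0\le i<\lambda}V\{i\}.$$
If $\lambda\le0$, then $r_0$ is $r_\lambda$ followed by the projection $V_{\ge\lambda}\to V_{\ge0}$. Since $r_\lambda$ has a section,
$$\fib(r_0)\cong\fib(r_\lambda)\oplus\bigoplus_{\lambda\le i<0}V\{i\}.$$
These are (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
First let $a,b\in\mb T_{\mbf m}(\alpha)$ be supported on nilpotent modules. Apply Theorem \ref{thm:main}(2) on $\mf M(0)$, for any framing with $w\cdot\alpha\ge1$. It shows that $\RHom(b,a)$ is a direct summand of $F_bE_a\mc O$, which is a bounded coherent complex on a point. So $p(b,a)$ is a Laurent polynomial.

By Lemma \ref{lem:adj}, the complex to be computed is
$$F_{b_1}\cdots F_{b_n}E_{a_n}\cdots E_{a_1}\mc O .$$
Poincar\'e polynomials are additive on direct sums. So inside such a word, Theorem \ref{thm:main} allows the substitution
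$$F_bE_a=s^{-(\alpha,\beta)}E_aF_b+\delta_{\alpha\beta}\,p(b,a)\,\frac{1-s^{2\lambda}}{1-s^2},$$
for either sign of $\lambda$. Move $F_{b_n},F_{b_{n-1}},\dots$ to the right in turn, and use $F_b\mc O=0$.

Each surviving term pairs every $a_i$ with some $b_{\sigma(i)}$ of the same dimension vector. When $F_{b_{\sigma(i)}}$ is moved, the other functors $E_{a_j}$ still present are those with $\sigma(j)<\sigma(i)$. Those with $j>i$ are crossed, and each contributes $s^{-(\alpha_i,\alpha_j)}$. Those with $j<i$ determine the weight $\lambda_i(\sigma)$. This gives the formula.
\end{proof}

\end{document}
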